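\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Fd}{\F^{ij,\dagger}}
\newcommand{\lo}{\underline{\lambda}^i}
\newcommand{\up}{\bar{\lambda}^i}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{A Short Proof of the Threshold Theorem for the\\ Value of Information in Bayesian Routing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu, Amin and Ozdaglar compared the equilibrium costs of two traveler populations that use different traffic information systems. They proved that, as travelers are transferred to one population from the other, its cost advantage never increases, and that two explicit thresholds separate the sizes at which the advantage is positive, zero and negative. We give a short, self-contained proof of this theorem. The idea is to minimize the potential over population sizes and routes together. The first-order condition of this problem determines the sign of the advantage at each threshold, and monotonicity then determines it in between and on either side. The proof needs no Lagrange multipliers, no sensitivity theory and no preliminary analysis of binding constraints. It applies to every common prior and to all continuous non-decreasing edge costs. The other three theorems of their paper follow from the same first-order condition.

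\vspace{0.2cm}
\noindent\textbf{Index Terms}: Nonatomic games; Traffic equilibrium; Value of information.
\end{abstract}

\section{Introduction}\label{sec:intro}
A navigation service helps its subscribers by telling them which roads to avoid. Since they all hear the same report, they tend to move to the same alternatives, and the advice is worth less as its audience grows. When several Traffic Information Systems (TISs) serve one network, accuracy alone therefore does not decide whose subscribers travel faster.

\citet{WAO} determined how this comparison depends on the numbers of subscribers. Take two populations $i$ and $j$, and transfer travelers from $j$ to $i$ while all other populations stay fixed. Their main result says that the expected saving of a traveler in $i$ over a traveler in $j$ is non-increasing along the way. It is positive below a first threshold, negative above a second, and zero between them. Both thresholds are given by formulas in the solutions of one convex program. In this article, we give a simpler proof of this theorem, including the formulas for the thresholds.

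\subsection{Our Model and Contributions}
We work in the model of \citet{WAO}, and refer to their results by the numbering of the arXiv version. The theorem above is their Theorem 3 and our Theorem~\ref{thm:main}.

The original proof goes through the minimum value $\Psi(\lambda)$ of a potential function, viewed as a function of the vector $\lambda$ of population sizes. It first describes the feasible route flows by a rank computation and an explicit construction. It then finds which constraints bind at equilibrium, by a case analysis with two further thresholds, and deduces where $\Psi$ decreases, is constant and increases. Finally, it identifies the cost difference with a directional derivative of $\Psi$. This last step quotes three results from nonlinear programming, on uniqueness of multipliers and on convexity and differentiability of value functions.

Our proof does not use $\Psi$. We let the sizes range over a convex set and write down the first-order condition for a minimum of the potential. It says that travelers use the cheapest routes and that the sizes favor the cheapest TISs (Theorem~\ref{thm:opt}). The inequality behind this condition also shows that costs are monotone in the sizes (Lemma~\ref{lem:mono}). A direct decomposition of route flows (Proposition~\ref{prop:flows}) shows that the two thresholds are the least and the greatest size at which nobody gains by switching between $i$ and $j$ (Lemma~\ref{lem:stable}). The theorem follows by comparing signs. The only outside facts used are that a continuous function attains its extrema on a compact set, and the first-order test for a minimum of a convex function.

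The description of the binding constraints (their Theorem 2) is now a consequence of the main theorem (Corollary~\ref{cor:regimes}). Their characterizations of equilibria and of adoption rates (their Theorems 1 and 4) are the cases of Theorem~\ref{thm:opt} in which the set of sizes is a point and a simplex.

The argument also needs fewer hypotheses, because it does not use strict convexity of the potential in the edge loads. That property fails when some signal profile has probability zero, as happens with perfectly correlated TISs. It can also fail for non-decreasing costs, an extension that \citet{WAO} mention without proof. Both cases are covered here.

Everything needed for the main theorem is proved in Sections~\ref{sec:char} and~\ref{sec:pair}. Section~\ref{sec:general} treats adoption rates. The appendices contain supplementary consequences and the case of several origin-destination pairs.

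\subsection{Related Work}
\emph{Bayesian routing games}. Games with two differently informed populations were studied by \citet{LAS}, and the three regimes for two populations appear in \citet{Wu}. The general model, its potential, the impact of information and the thresholds are taken from \citet{WAO}, whose proof is the only one of the general theorem that we know. Proposition~\ref{prop:flows} is the part of their Proposition 1 that we need. The strategy profile in its proof is the one they construct, written in a form that is quicker to verify.

\emph{Traffic equilibrium}. The potential goes back to \citet{BMW}, and the variational form of the equilibrium condition to \citet{Smith} and \citet{Dafermos}. Determining demands and routes in a single convex program is the idea of the combined models of transportation planning; see \citet{Evans} and \citet{Sheffi}. Theorem~\ref{thm:opt} applies this idea to the choice of a TIS.

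\emph{Monotonicity in the demand}. For deterministic networks, monotonicity of equilibrium costs was studied by \citet{Hall} and \citet{DN}. The proof of Lemma~\ref{lem:mono} is the standard addition of two variational inequalities, in the manner of the latter paper. \citet{CDS} obtain monotonicity for non-decreasing costs by convex duality, showing that equilibrium costs form the gradient of the minimum potential. Their approach offers an alternative to the last step of the original proof, but does not locate the thresholds. Our contribution is the observation that the threshold formulas can be read off from the combined program, so that neither the gradient formula nor the analysis of binding constraints is needed.

\section{Motivating Example}\label{sec:example}
A unit demand uses two parallel routes. The state $(s^1,s^2)$ is uniform on $\{-1,1\}^2$, and population $k\in\{1,2\}$, of size $\lambda^k$, observes $s^k$. With $\alpha^1=1/2$ and $\alpha^2=1/4$, the route costs at flows $f_1,f_2$ are
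\[
c_1=1+f_1-\alpha^1s^1-\alpha^2s^2,\qquad c_2=1+f_2 .
\]
Let population $k$ send $(\lambda^k+s^k\min\{\lambda^k,\alpha^k\})/2$ along the first route, and write $z_+=\max\{z,0\}$. Then $\Ex[c_1-c_2\mid s^k]=-(\alpha^k-\lambda^k)_+\,s^k$. Each population is either indifferent or entirely on the route it prefers, so this is an equilibrium. The expected cost in population $k$ is $\frac12\Ex[c_1+c_2]-\frac12(\alpha^k-\lambda^k)_+$. At $\lambda=(x,1-x)$, the saving of population 1 over population 2 is therefore
\[
V(x)=\tfrac12\left(\tfrac12-x\right)_+-\tfrac12\left(x-\tfrac34\right)_+ .
\]
The thresholds are $1/2$ and $3/4$. If travelers were free to change their TIS, these would be the least and the greatest $x$ at which nobody wishes to do so. We will show that the thresholds always have this meaning.

\section{Model}\label{sec:model}
\subsection{Environment}
A demand $D>0$ travels between one origin and one destination. The edge set $\E$, the route set $\R$ and the set of populations $\I$ are finite. A state $s$ and a profile of signals $t=(t^k)_{k\in\I}\in\T=\prod_k\T^k$ take finitely many values and have an arbitrary joint distribution, the common prior. We write $\Ex$ for expectation under it. Population $k$ observes only its own signal, or type, $t^k$. Each type has $\Pr(t^k)>0$, so that conditioning on it is defined. In state $s$, edge $e$ has a continuous non-decreasing cost function $c_e^s$.

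A size vector is a point $\lambda$ of the probability simplex $\Delta(\I)$. Its set of feasible strategy profiles is
\[
\Q(\lambda)=\Big\{q\ge0\ \Big|\ \sum_{r\in\R}q^k_r(t^k)=\lambda^kD\ \text{ for all } k\in\I,\ t^k\in\T^k\Big\}.
\]
A profile $q$ induces route flows, edge loads and random route costs
\[
f_r(t)=\sum_{k}q^k_r(t^k),\qquad w_e(t)=\sum_{r\ni e}f_r(t),\qquad c_r(f)=\sum_{e\in r}c^s_e(w_e(t)).
\]
We write $\F(\lambda)$ for the set of route flows induced by $\Q(\lambda)$.

\subsection{Bayesian Routing Game}
A profile $q\in\Q(\lambda)$ with route flow $f$ is a \emph{Bayesian Wardrop equilibrium} if $q^k_r(t^k)>0$ only for routes $r$ that minimize $\Ex[c_r(f)\mid t^k]$. Let $\F^*(\lambda)$ be the set of route flows of these equilibria. For any route flow $f$, define the vector $C(f)$ by
\begin{equation}\label{eq:C}
C^k(f)=\sum_{t^k}\Pr(t^k)\min_{r\in\R}\Ex[c_r(f)\mid t^k],\qquad k\in\I.
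\end{equation}
The vector of \emph{equilibrium population costs} is $C^*(\lambda)=C(f)$ for $f\in\F^*(\lambda)$. We show below that such an $f$ exists and that its choice does not matter. The \emph{relative value of information} of TIS $i$ over TIS $j$ is
\[
V^{ij*}(\lambda)=C^{j*}(\lambda)-C^{i*}(\lambda).
\]

\section{Equilibrium Characterization}\label{sec:char}
We first characterize the minima of the potential when the sizes may vary. We then determine the size vectors for which a given route flow is feasible.

\subsection{Equilibria with Variable Sizes}
For route flows $f$ and $g$, put $\ip{c(f)}{g}=\Ex\sum_r c_r(f)g_r(t)$. If $g$ is induced by $q\in\Q(\mu)$, then
\begin{equation}\label{eq:key}
\ip{c(f)}{g}=\sum_k\sum_{t^k}\Pr(t^k)\sum_r q^k_r(t^k)\,\Ex[c_r(f)\mid t^k]\ \ge\ D\,\mu\cdot C(f).
\end{equation}
Equality holds exactly when every type $t^k$ uses, under $q$, only routes that minimize $\Ex[c_r(f)\mid t^k]$. Hence the bound is attained by some $g\in\F(\mu)$. Taking $g=f$, we also see that for $f\in\F(\lambda)$,
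\begin{equation}\label{eq:eq}
f\in\F^*(\lambda)\iff\ip{c(f)}{f}=D\,\lambda\cdot C(f).
\end{equation}
The \emph{potential} of a route flow $f$ with edge loads $w$ is
\[
\Phi(f)=\Ex\sum_{e\in\E}\int_0^{w_e(t)}c^s_e(z)\,dz .
\]

\begin{theorem}\label{thm:opt}
Let $L\subseteq\Delta(\I)$ be non-empty, closed and convex, and let $\F(L)=\bigcup_{\mu\in L}\F(\mu)$. The minimizers of $\Phi$ over $\F(L)$ form a non-empty compact set. For $\lambda\in L$, a flow $f\in\F(\lambda)$ is such a minimizer if and only if
\[
f\in\F^*(\lambda)\qquad\text{and}\qquad\lambda\cdot C(f)=\min_{\mu\in L}\mu\cdot C(f).
\]
\end{theorem}

\begin{proof}
The set $\F(L)$ is compact and convex, being a linear image of $\{(\mu,q)\mid\mu\in L,\ q\in\Q(\mu)\}$. Since $\Phi$ is continuous, the first claim follows. Since costs are non-decreasing, $\Phi$ is convex, and its derivative at $f$ in the direction $g-f$ is $\ip{c(f)}{g-f}$. So $f$ is a minimizer if and only if the two ends of the following chain, given by \eqref{eq:key}, are equal:
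\[
\ip{c(f)}{f}\ \ge\ D\,\lambda\cdot C(f)\ \ge\ D\min_{\mu\in L}\mu\cdot C(f)\ =\ \min_{g\in\F(L)}\ip{c(f)}{g}.
\]
By \eqref{eq:eq}, equality in both steps is the stated condition.
\end{proof}

With $L=\{\lambda\}$, the theorem shows that equilibrium flows exist and are the minimizers of $\Phi$ over $\F(\lambda)$.

\begin{lemma}\label{lem:mono}
The vector $C^*(\lambda)$ is well defined, and $(\lambda-\mu)\cdot(C^*(\lambda)-C^*(\mu))\ge0$ for all size vectors $\lambda$ and $\mu$.
\end{lemma}

\begin{proof}
Let $f\in\F^*(\lambda)$ and $g\in\F^*(\mu)$ have edge loads $w$ and $v$. By \eqref{eq:key} and \eqref{eq:eq}, $D(\lambda-\mu)\cdot C(f)\ge\ip{c(f)}{f-g}$. Exchange the roles of the two equilibria and add:
\[
D(\lambda-\mu)\cdot\big(C(f)-C(g)\big)\ \ge\ \Ex\sum_e\big(c^s_e(w_e(t))-c^s_e(v_e(t))\big)\big(w_e(t)-v_e(t)\big).
\]
Every term on the right is non-negative. If $\lambda=\mu$, every term therefore vanishes almost surely. The edge costs under $f$ and $g$ then agree almost surely, so $C(f)=C(g)$. Both claims follow.
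\end{proof}

For strictly increasing costs, the same display shows that the equilibrium edge loads are unique at every signal profile of positive probability.

\subsection{Feasible Route Flows}
Let $\F_0$ be the set of arrays $f=(f_r(t))\ge0$ such that $\sum_rf_r(t)=D$ for all $t\in\T$, and
\begin{equation}\label{eq:balance}
f_r(t^k,t^{-k})-f_r(\tau,t^{-k})\ \text{ does not depend on }t^{-k},\quad\text{for all } r,\ k \text{ and } t^k,\tau\in\T^k .
\end{equation}
Here $t^{-k}$ denotes the signals of the populations other than $k$. For $f\in\F_0$, put
\[
u^k_r(t^k)=f_r(t^k,t^{-k})-\min_{\tau\in\T^k}f_r(\tau,t^{-k}).
\]
By \eqref{eq:balance} this is a function of $t^k$ alone, and its minimum is zero. The \emph{impact of information} on population $k$ is
\begin{equation}\label{eq:J}
J^k(f)=D-\sum_r\min_{\tau\in\T^k}f_r(\tau,t^{-k})=\sum_ru^k_r(t^k)\ \ge\ 0.
\end{equation}
The first expression does not involve $t^k$ and the second does not involve $t^{-k}$, so $J^k(f)$ is independent of $t$.

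\begin{proposition}\label{prop:flows}
For every size vector $\lambda$,
\[
\F(\lambda)=\{f\in\F_0\mid J^k(f)\le\lambda^kD\text{ for all }k\in\I\}.
\]
\end{proposition}

\begin{proof}
If $q\in\Q(\lambda)$ induces $f$, then $f\in\F_0$ and $u^k_r(t^k)=q^k_r(t^k)-\min_\tau q^k_r(\tau)\le q^k_r(t^k)$. Summing over $r$ gives $J^k(f)\le\lambda^kD$.

Conversely, let $f\in\F_0$. The remainder $m_r=f_r(t)-\sum_ku^k_r(t^k)$ is unaffected by a change in any one coordinate of $t$, so it is constant in $t$. Choosing each $t^k$ so that $u^k_r(t^k)=0$ shows that $m_r\ge0$. By \eqref{eq:J},
\begin{equation}\label{eq:M}
M:=\sum_rm_r=D-\sum_kJ^k(f)\ \ge\ 0 .
\end{equation}
Write $m_r=Mp_r$, where $p$ is a probability vector on $\R$ (any one, if $M=0$). If $J^k(f)\le\lambda^kD$ for all $k$, then
\[
q^k_r(t^k)=u^k_r(t^k)+\big(\lambda^kD-J^k(f)\big)\,p_r
\]
is non-negative. Its sum over $r$ is $\lambda^kD$ by \eqref{eq:J}, and its sum over $k$ is $f_r(t)$ by \eqref{eq:M}.
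\end{proof}

In words, a mass $J^k(f)$ of travelers must observe signal $k$ in order to produce $f$. The remaining mass $M$ ignores all signals and can be assigned to any TIS.

\section{Pairwise Comparison of Populations}\label{sec:pair}
Fix two distinct populations $i,j$ and the sizes $\lambda^k$ of all the others, with $a=1-\sum_{k\ne i,j}\lambda^k>0$. For $x\in[0,a]$, let $\lambda(x)$ be the size vector with $\lambda^i=x$ and $\lambda^j=a-x$. We write $\F(x)$, $\F^*(x)$ and $V(x)$ for $\F(\lambda(x))$, $\F^*(\lambda(x))$ and $V^{ij*}(\lambda(x))$. By the definition of $V$,
\begin{equation}\label{eq:line}
\big(\lambda(x)-\lambda(y)\big)\cdot C^*(\lambda(x))=(y-x)V(x).
\end{equation}

\subsection{Equilibrium Regimes}
The following definitions are those of \citet{WAO}. Merge the constraints of populations $i$ and $j$ in Proposition~\ref{prop:flows} to obtain
\[
\F^{ij}=\{f\in\F_0\mid J^i(f)+J^j(f)\le aD,\ \ J^k(f)\le\lambda^kD\text{ for }k\ne i,j\},
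\]
and let $\Fd$ be the set of minimizers of $\Phi$ over $\F^{ij}$. The thresholds are
\begin{equation}\label{eq:thresholds}
\lo=\min_{f\in\Fd}\frac{J^i(f)}{D},\qquad\up=\max_{f\in\Fd}\Big(a-\frac{J^j(f)}{D}\Big).
\end{equation}
For $0<x<a$, the vector $\lambda(x)$ is in regime $\Lambda^{ij}_1$ if $x<\lo$, in regime $\Lambda^{ij}_2$ if $\lo\le x\le\up$, and in regime $\Lambda^{ij}_3$ if $x>\up$.

Call $x\in[0,a]$ \emph{stable} if
\begin{equation}\label{eq:stable}
(y-x)V(x)\le0\quad\text{for all }y\in[0,a].
\end{equation}
Equivalently, $V(x)\ge0$ if $x>0$, and $V(x)\le0$ if $x<a$. This says that no traveler gains by switching between TIS $i$ and TIS $j$.

\begin{lemma}\label{lem:stable}
The least stable point is $\lo$, and the greatest is $\up$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:flows}, for $x\in[0,a]$,
\begin{equation}\label{eq:interval}
f\in\F(x)\iff f\in\F^{ij}\ \text{ and }\ x\in\Big[\frac{J^i(f)}{D},\ a-\frac{J^j(f)}{D}\Big].
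\end{equation}
For $f\in\F^{ij}$, this interval is a non-empty subset of $[0,a]$. Hence $\F^{ij}=\F(L)$ for the segment $L=\{\lambda(y)\mid0\le y\le a\}$. By Theorem~\ref{thm:opt}, $\Fd$ is non-empty and compact, so the extrema in \eqref{eq:thresholds} are attained. By the same theorem and \eqref{eq:line},
\begin{equation}\label{eq:meet}
\F(x)\cap\Fd=\begin{cases}\F^*(x)&\text{if $x$ is stable},\\ \emptyset&\text{otherwise}.\end{cases}
\end{equation}
As $\F^*(x)\neq\emptyset$, the set of stable points is the union over $f\in\Fd$ of the intervals in \eqref{eq:interval}. Its least and greatest elements are those in \eqref{eq:thresholds}.
\end{proof}

\subsection{Relative Value of Information}
We can now prove the main theorem.

\begin{theorem}[Wu, Amin and Ozdaglar]\label{thm:main}
The relative value of information $V(x)=V^{ij*}(\lambda(x))$ is non-increasing on $[0,a]$. Moreover,
\[
V^{ij*}>0\ \text{ on }\Lambda^{ij}_1,\qquad V^{ij*}=0\ \text{ on }\Lambda^{ij}_2,\qquad V^{ij*}<0\ \text{ on }\Lambda^{ij}_3 .
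\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:mono} and \eqref{eq:line} give $(y-x)(V(x)-V(y))\ge0$, so $V$ is non-increasing. Let $0<x<a$. Then $x$ is stable if and only if $V(x)=0$. We apply Lemma~\ref{lem:stable} in each regime.

If $x<\lo$, then $\lo>0$, so $V(x)\ge V(\lo)\ge0$. Since $x$ is not stable, $V(x)>0$.

If $x>\up$, then $\up<a$, so $V(x)\le V(\up)\le0$. Since $x$ is not stable, $V(x)<0$.

If $\lo\le x\le\up$, then $\up>0$ and $\lo<a$, so $0\le V(\up)\le V(x)\le V(\lo)\le0$.
\end{proof}

The structure of the equilibrium flows in each regime, which is Theorem 2 of \citet{WAO}, now follows from the sign of $V$. The short deduction is in Appendix~\ref{app:pair}.

\begin{corollary}\label{cor:regimes}
If $\lambda\in\Lambda^{ij}_1$, then
\[
\F^*(\lambda)=\argmin\{\Phi(f)\mid f\in\F^{ij},\ J^i(f)\le\lambda^iD\},
\]
and $J^i(f)=\lambda^iD$ for every $f\in\F^*(\lambda)$. If $\lambda\in\Lambda^{ij}_3$, the same holds with $J^j$ and $\lambda^j$ in place of $J^i$ and $\lambda^i$. If $\lambda\in\Lambda^{ij}_2$, then $\F^*(\lambda)\subseteq\Fd$.
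\end{corollary}

\section{Adoption Rates under Choice of TIS}\label{sec:general}
Suppose now that each traveler may choose any TIS. A size vector $\lambda$ is a vector of \emph{equilibrium adoption rates} if $\lambda^k>0$ only for populations $k$ that minimize $C^{k*}(\lambda)$. The next result is Theorem 4 of \citet{WAO}.

\begin{theorem}\label{thm:adopt}
A size vector $\lambda$ is a vector of equilibrium adoption rates if and only if some minimizer $f$ of $\Phi$ over $\F_0$ satisfies $J^k(f)\le\lambda^kD$ for all $k$.
\end{theorem}

\begin{proof}
By \eqref{eq:M} and Proposition~\ref{prop:flows}, every $f\in\F_0$ is feasible for some size vector, so $\F_0=\F(\Delta(\I))$. By the same proposition, the stated condition means that $\F(\lambda)$ contains a minimizer of $\Phi$ over this set. By Theorem~\ref{thm:opt}, this holds exactly when $\lambda\cdot C^*(\lambda)=\min_kC^{k*}(\lambda)$, that is, when $\lambda$ is supported on the cheapest populations.
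\end{proof}

\section{Concluding Remarks}
The thresholds of \citet{WAO} are the extreme outcomes of free choice between two TISs. Once this is known, the sign of the relative value of information follows from monotonicity alone, and even the continuity of $V$ is not needed. Theorem~\ref{thm:opt} and Lemma~\ref{lem:mono} are Bayesian forms of classical facts about traffic equilibria. Proposition~\ref{prop:flows} serves only to express the extreme stable sizes through the impact of information.

\appendix

\section{Supplementary Material for Section~\ref{sec:pair}}\label{app:pair}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
Write $\lambda=\lambda(x)$. In regime $\Lambda^{ij}_2$ we have $V(x)=0$, so $x$ is stable and \eqref{eq:meet} gives the claim.

In regime $\Lambda^{ij}_1$, \eqref{eq:interval} shows that the feasible set of the stated program is $\F(L)$ for $L=\{\lambda(y)\mid0\le y\le x\}$. Since $V(x)>0$, Theorem~\ref{thm:opt} and \eqref{eq:line} show that every $f\in\F^*(x)$ is a minimizer. Conversely, let $f$ be a minimizer and put $z=J^i(f)/D\le x$. Then $f\in\F(z)$ by \eqref{eq:interval}, so Theorem~\ref{thm:opt} gives $f\in\F^*(z)$ and $(x-z)V(z)\le0$. As $V(z)\ge V(x)>0$, we get $z=x$. Thus $f\in\F^*(x)$ and $J^i(f)=xD$.

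Exchanging $i$ and $j$ replaces $x$ by $a-x$ and the lower threshold by $a-\up$. So $\Lambda^{ij}_3=\Lambda^{ji}_1$, and the last case follows from the previous one.
\end{proof}

Lemma~\ref{lem:stable} also gives a direct way to compute the thresholds when costs are strictly increasing. In that case $\Phi$ is a strictly convex function of the loads $w_e(t)$ with $\Pr(t)>0$. These loads therefore take common values $w^\dagger_e(t)$ on $\Fd$, and every flow in $\F^{ij}$ with these loads is in $\Fd$. By \eqref{eq:meet}, $\lo$ and $\up$ are the minimum and the maximum of $x$ subject to
\[
0\le x\le a,\qquad q\in\Q(\lambda(x)),\qquad\sum_{r\ni e}\sum_kq^k_r(t^k)=w^\dagger_e(t)\quad\text{for all $e$, and all $t$ with }\Pr(t)>0 .
\]
These are linear programs in $1+|\R|\sum_k|\T^k|$ variables.

\section{Extension to Multiple Origin-Destination Pairs}\label{app:od}
Let each origin-destination pair $o$ have routes $\R_o$, demand $D_o>0$ and sizes $\lambda_o\in\Delta(\I)$. Strategy profiles and route flows now have one block for each pair. Edge loads and $\ip{c(f)}{g}$ are summed over all blocks, and $C^k_o(f)$ is defined by \eqref{eq:C} with the minimum taken over $\R_o$.

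Inequality \eqref{eq:key} and its equality case hold block by block. Hence \eqref{eq:eq}, Theorem~\ref{thm:opt} and Lemma~\ref{lem:mono} hold with the same proofs, with $L$ a subset of the product of the simplices and with every product $D\,\mu\cdot C$ replaced by $\sum_oD_o\,\mu_o\cdot C_o$. Feasibility is a separate condition on each block. So Proposition~\ref{prop:flows} applies to each block, with impacts $J^k_o$ and constraints $J^k_o(f)\le\lambda^k_oD_o$.

Fix a pair $o$ and two TISs $i,j$. Let $\lambda^i_o=x$ and $\lambda^j_o=a-x$, keep all other sizes fixed, and put $V=C^{j*}_o-C^{i*}_o$. Define $\F^{ij}$ by merging only the two constraints on $J^i_o$ and $J^j_o$, and define the thresholds by \eqref{eq:thresholds} with $J^i_o$, $J^j_o$ and $D_o$. Then \eqref{eq:interval} holds with these substitutions, and \eqref{eq:line} holds for the weighted product with the positive factor $D_o$ on the right. The proofs of Lemma~\ref{lem:stable}, Theorem~\ref{thm:main} and Corollary~\ref{cor:regimes} are therefore unchanged. For Theorem~\ref{thm:adopt}, take $L$ to be the whole product of simplices.

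\end{document}
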